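\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\BC}{\mathbb C}
\newcommand{\RN}{\mathrm N}
\newcommand{\CO}{\mathcal O}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CS}{\mathcal S}
\newcommand{\CT}{\mathcal T}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fw}{\mathfrak w}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\bn}{\mathbf n}
\newcommand{\ba}{\mathbf a}
\newcommand{\one}{\mathbf 1}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lle}{\preccurlyeq}
\newcommand{\sumx}{\sideset{}{^\star}\sum}

\begin{document}

\title[Extended support for low-lying zeros]{Extended support for low-lying zeros of Maass form $L$-functions over imaginary quadratic fields}
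\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be an imaginary quadratic field of class number one. Liu and Qi obtained the orthogonal $1$-level density for Hecke--Maass newforms over $F$ of large square-free level, for Fourier support in $(-\frac32,\frac32)$. We enlarge the support unconditionally to $(-\frac{28}{15},\frac{28}{15})$ for all square-free levels, to $(-\frac{457}{240},\frac{457}{240})$ for all prime levels, and to $(-2,2)$ outside a sparse set of levels. The main ingredient is a bound for sums of Kloosterman sums in four smooth variables to an arbitrary modulus.
\end{abstract}

\maketitle

\section{Introduction}

The conjectures of Katz and Sarnak \cite{KS} describe the zeros near $s=\frac12$ in a family of $L$-functions in terms of a classical compact group. For holomorphic newforms over $\mathbb Q$ of square-free level, Iwaniec, Luo and Sarnak \cite{ILS} confirmed the predicted $1$-level density for Fourier support in $(-2,2)$, assuming the generalized Riemann hypothesis. For Maass newforms over an imaginary quadratic field, Liu and Qi \cite[Theorem 1.4]{LQ} gave the unconditional range $(-\frac32,\frac32)$. Our aim is to close most of the gap between these ranges without any hypothesis.

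\subsection*{Setup}

Let $F$ be an imaginary quadratic field of class number one, with ring of integers $\CO$ and discriminant $d_F$. For a square-free ideal $\fq$, let $H^\star(\fq)$ be the set of primitive Hecke--Maass newforms for $\Gamma_0(\fq)\subset\mathrm{GL}_2(\CO)$. A form $f\in H^\star(\fq)$ has Laplace eigenvalue $1+4t_f^2$ and Hecke eigenvalues $\lambda_f(\fn)$. Its spectral weight $\omega_f^\star>0$ is that of \cite[\S 2.2]{LQ}. Up to a constant, $1/\omega_f^\star$ is the value of $\sum_{(\fn,\fq)=1}\lambda_f(\fn^2)\RN(\fn)^{-s}$ at $s=1$.

Let $\mathscr H^+(S,N)$, with $S>\frac32$ and $N>6$, consist of the even holomorphic functions $h\not\equiv0$ on $|\mathrm{Im}\,t|\le S$ which are non-negative on $\mathbb R$ and satisfy $h(t)\ll e^{-\pi|t|}(1+|t|)^{-N}$. Let $\phi$ be an even Schwartz function with $\widehat\phi$ compactly supported. Write the non-trivial zeros of $L(s,f)$ as $\frac12+i\gamma_f$, with $\gamma_f\in\BC$, and put
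\[
D_1(f,\phi)=\sum_{\gamma_f}\phi\Big(\frac{\log\RN(\fq)}{2\pi}\gamma_f\Big),\qquad
\mathscr D_1(\fq,\phi;h)=\frac{\sum_{f\in H^\star(\fq)}\omega_f^\star h(t_f)D_1(f,\phi)}{\sum_{f\in H^\star(\fq)}\omega_f^\star h(t_f)} .
\]
With $W_1(\mathrm O)=1+\frac12\delta_0$, we seek the asymptotic formula
\begin{equation}\label{main}
\mathscr D_1(\fq,\phi;h)=\int_{-\infty}^\infty\phi(x)W_1(\mathrm O)(x)\,dx+O\Big(\frac{\log\log\RN(\fq)}{\log\RN(\fq)}\Big),\qquad \RN(\fq)\to\infty .
\end{equation}

\subsection{Main results}

Throughout, $h\in\mathscr H^+(S,N)$ and $\phi$ are fixed.

\begin{thm}\label{thm1}
If $\widehat\phi$ is supported in $(-\frac{28}{15},\frac{28}{15})$, then \eqref{main} holds for square-free $\fq$. If $\widehat\phi$ is supported in $(-\frac{457}{240},\frac{457}{240})$, then \eqref{main} holds for prime $\fq$.
\end{thm}

Numerically, $\frac{28}{15}=1.866\ldots$ and $\frac{457}{240}=1.904\ldots$. At almost every level we reach the whole range of \cite{ILS}.

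\begin{thm}\label{thm2}
Let $\widehat\phi$ be supported in $[-\sigma,\sigma]$ with $1\le\sigma<2$, and let $\eps>0$. Then \eqref{main} holds for all but $O(Q^{\sigma-1+\eps})$ square-free $\fq$ with $Q\le\RN(\fq)<2Q$.
\end{thm}

We have not been able to obtain $(-2,2)$ unconditionally for every level and every $h$. The next theorem gives what we can prove under additional assumptions. The Lindel\"of hypothesis is understood with respect to the analytic conductor.

\begin{thm}\label{thm3}
Formula \eqref{main} holds in each of the following cases.
\begin{enumerate}
\item The level is prime, $\widehat\phi$ is supported in $(-2,2)$, $h\in\mathscr H^+(S,N)$ for every $S$, and $h(ik/2)=0$ for all integers $k\ge1$. An example is $h(t)=t\sinh(2\pi t)e^{-t^2}$.
\item The level is square-free, $\widehat\phi$ is supported in $(-2,2)$, and the $L$-functions of all Hecke characters of $F$ satisfy the Lindel\"of hypothesis.
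\item The level is prime, $\widehat\phi$ is supported in $(-\frac{35}{18},\frac{35}{18})$, and the $L$-functions of the finite-order Hecke characters of $F$ satisfy the Lindel\"of hypothesis.
\end{enumerate}
\end{thm}

\subsection{Comparison with the rational case}

For Maass forms of prime level over $\mathbb Q$, the exponent $\frac32$ is due to Alpoge et al.\ \cite{A+}. Devin, Fiorilli and S\"odergren \cite{DFS} used zero-density estimates to reach $1+\frac{\sqrt3}2$ for holomorphic forms of weight $2$ and prime level. The closest work to ours is that of \v Cech, Devin, Fiorilli, Matom\"aki and S\"odergren \cite{C1}. They reached $\frac{15}8$ for Maass forms of prime level through Heath-Brown's identity, the large sieve and the fourth moment of Dirichlet $L$-functions. Our exponent for prime levels is larger than $\frac{15}8$. \v Cech, Devin, Fiorilli, Man and S\"odergren \cite{C2} obtained $(-2,2)$ at prime level for spectral weights whose Bessel transform decays rapidly at the origin. Theorem \ref{thm3} (1) is the analogue over $F$ of their result.

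Proofs of the Riemann hypothesis have recently been announced for Dirichlet $L$-functions (see \cite[\S1]{C2} and \cite{Liu}) and for finite-order Hecke $L$-functions (see \cite[Corollary 21.9]{ERH}). We do not use them. The first gives $(-2,2)$ for prime levels over $\mathbb Q$, as observed in \cite{C2}, and the second supplies the hypothesis of Theorem \ref{thm3} (3). Over $F$, however, the Bessel kernel depends on an angle. This brings in Hecke characters of non-zero angular frequency, which those statements do not cover.

\subsection{The method}

As in \cite{C1}, we decompose the primes by Heath-Brown's identity. Bilinear estimates and Poisson summation then give $\frac{20}{11}$ for square-free and $\frac{15}8$ for prime levels. The obstruction is a product of five smooth variables of equal length, for which it is wasteful to discard the signs of the Gauss sums. We turn four of these variables into a product of two Eisenstein-type series, evaluated at the rational points of a closed horosphere, and obtain cancellation from Hecke operators. The next obstruction is a product of seven variables, and it accounts for $\frac{28}{15}$.

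That five variables should be accessible is suggested by the fifth moment bounds of K{\i}ral--Young \cite{KY} and Blomer--Khan \cite{BK}. Our use of periods and lattice point counts in place of Bessel transforms is in the spirit of Michel--Venkatesh \cite{MV} and Grimmelt--Merikoski \cite{GM}. Weil's bound serves as a substitute for the Ramanujan conjecture on average, as in Blomer--Mili\'cevi\'c \cite{BM}.

\subsection*{Notation}

We assume $Q\le\RN(\fq)<2Q$ with $Q$ large. All size parameters lie between fixed negative and positive powers of $Q$. We write $A\lle B$ if $A\ll_\eps Q^\eps B$ for all $\eps>0$, and call a quantity negligible if it is $O_A(Q^{-A})$ for all $A$. Implied constants may depend on $F$, $h$ and $\phi$. We often use that a given ideal $\mathfrak a$ has $\lle1$ divisors, and that $\mathfrak a^\infty$ has $\lle1$ divisors of norm $Q^{O(1)}$. We set $\theta=\frac7{64}$, and write $P(c)$ for the norm of the powerful part of $c\in\CO$.

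\section{Preliminaries}

For $x\in\BC$ let $\RN(x)=|x|^2$, $\Tr(x)=x+\bar x$ and $\psi(x)=e(\Tr(x/\sqrt{d_F}))$. Normalize $dx$ so that $\BC/\CO$ has volume one, and put $d^\times x=dx/\RN(x)$. If $\widehat w(y)=\int_\BC w(x)\psi(xy)dx$, then Poisson summation reads $\sum_{n\in\CO}w(n)\psi(nt)=\sum_{k\in\CO}\widehat w(t+k)$. We have the Kloosterman sum and Weil's bound
\[
S(m,n;c)=\sumx_{\lambda\bmod c}\psi\Big(\frac{m\lambda+n\lambda^{-1}}c\Big)\ll\RN(m,n,c)^{1/2}\RN(c)^{1/2+\eps},
\]
where $\RN(m,n,c)$ is the norm of the greatest common divisor. Recall that
\begin{equation}\label{deg}
S(m,n;p^j)=\mu(p^j)\quad\text{if the prime $p$ divides exactly one of $m,n$.}
\end{equation}
For a character $\xi(x)=|x|^{i\nu}(x/|x|)^m$ of $\BC^\times$, with $\nu\in\mathbb R$ and $m\in\mathbb Z$, put $Z_\xi=1+\nu^2+m^2$. Let $d\xi$ be the measure dual to $d^\times x$. The set $Z_\xi\le Z$ has measure $O(Z)$.

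\subsection{The Kuznetsov formula for newforms}

Let $H(z)=\int_{\mathbb R}h(t)\boldsymbol J_{it}(z)t^2dt$, where the Bessel kernel is given by (see \cite[proof of Lemma 3.4]{LQ})
\begin{equation}\label{bessel}
\boldsymbol J_{it}(z)=4\pi\int_{\mathbb R}J_0\big(4\pi|ze^r+\bar ze^{-r}|\big)e^{4itr}dr .
\end{equation}
Proposition 2.1 and Lemmas 2.2 and 2.3 of \cite{LQ} combine to give the following.

\begin{prop}\label{kuz}
There are constants $\kappa_1,\kappa_2>0$ depending on $F$ such that, for $(\fn,\fq)=1$,
\begin{multline*}
\sum_{f\in H^\star(\fq)}\omega_f^\star h(t_f)\lambda_f(\fn)=\kappa_1\one_{\fn=(1)}\varphi(\fq)\int_{\mathbb R}h(t)t^2dt+O(\tau(\fn)Q^\eps)\\
+\kappa_2\sum_{\fq=\fv\fw}\mu(\fw)\RN(\fv)\sum_{(l)\mid\fw^\infty}\sum_{(n)=\fn}\ \sum_{0\ne c\in\fv}\frac{S(l^2n,1;c)}{\RN(lc)}H\Big(\frac{l\sqrt n}{c\sqrt{d_F}}\Big).
\end{multline*}
Here $n$ runs over all generators of $\fn$.
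\end{prop}

\begin{rem}
The moduli are divisible by $\fv$ only, whereas in \cite[Corollary 2.4]{LQ} they are all written as multiples of $\fq$. The smaller moduli must be kept, and they cause the difference between the two ranges in Theorem \ref{thm1}.
\end{rem}

\subsection{Large sieve inequalities}

For $\alpha$ supported on $0<\RN(n)\le L$ and $C,Z\ge1$, we have
\begin{align}
\sum_{0<\RN(c)\le C}\ \sumx_{\lambda\bmod c}\Big|\sum_n\alpha(n)\psi(\lambda n/c)\Big|^2&\ll(C^2+L)\sum_n|\alpha(n)|^2,\label{ls1}\\
\sum_{\chi\bmod c}\int_{Z_\xi\le Z}\Big|\sum_n\alpha(n)\chi(n)\xi(n)\Big|^2d\xi&\ll(\RN(c)Z+L)\sum_n|\alpha(n)|^2,\label{ls2}
\end{align}
where $\chi$ runs over the characters of $(\CO/c)^\times$. The first is Huxley's inequality \cite{Hu}. For the second, majorize the range of $\xi$ by a non-negative function whose Fourier transform is $O(Z)$ and supported on $\RN(x-1)\ll1/Z$. After opening the square, only the pairs $m\equiv n\pmod c$ with $\RN(m-n)\ll L/Z$ remain. There are $O(1+L/(\RN(c)Z))$ such $m$ for each $n$.

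\subsection{Stationary phase}

\begin{lem}\label{sp}
Let $w$ be smooth and supported in a fixed compact subset of $\BC^\times$. Then $\widehat{w\xi}(y)\ll(Z_\xi+\RN(y))^{-1/2}$. Unless $Z_\xi\asymp1+\RN(y)$, the exponent $-\frac12$ may be replaced by any $-A$. The implied constants are linear in a bound for finitely many derivatives of $w$.
\end{lem}

\begin{proof}
Locally the phase is $\mathrm{Re}\big((\nu-im)\log x+4\pi xy/\sqrt{d_F}\big)$. If $Z_\xi$ and $1+\RN(y)$ are not comparable, its gradient has size $(Z_\xi+\RN(y))^{1/2}$, and we integrate by parts. Otherwise we may assume that $Z_\xi$ is large. The Hessian determinant is $-(\nu^2+m^2)/|x|^4$, and stationary phase in two variables \cite[\S7.7]{Ho} gives $O(Z_\xi^{-1/2})$.
\end{proof}

\subsection{Primitive lattice points}

Put $\mathcal D(A,B)=\{(s,t)\in\BC^2:\RN(s)\le A,\ \RN(t)\le B\}$.

\begin{lem}\label{prim}
An $\CO$-lattice $\mathcal L\subset\BC^2$ has $O(1+AB/\mathrm{covol}(\mathcal L))$ primitive vectors in $\mathcal D(A,B)$.
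\end{lem}

\begin{proof}
A complex line contains at most $|\CO^\times|$ primitive vectors. If $\mathcal D(A,B)$ contains two lattice vectors independent over $\BC$, then a bounded dilate of it contains a fundamental domain of $\mathcal L$, and we compare volumes.
\end{proof}

\section{Analysis of the Bessel integral}

\begin{lem}\label{Hlem}
Put $\Upsilon(y)=\int_{\mathbb R}h(t)t^2|y|^{4it}dt$. For a constant $\kappa_3$,
\begin{equation}\label{Hint}
H(z)=\kappa_3\int_{\BC^\times}\Upsilon(y)\,e\big(\Tr(zy+z/y)\big)d^\times y .
\end{equation}
We have $H(z)\ll\min(1,|z|^2)$, and $H(z)=\kappa_h|z|^2+O(|z|^4)$ for a constant $\kappa_h$. For $h$ as in Theorem \ref{thm3} (1), $H(z)\ll_A|z|^A$ for all $A\ge0$.
\end{lem}

\begin{proof}
On shifting the contour to $\mathrm{Im}\,t=\pm\frac32$, we see that $\Upsilon(e^r)$ and all its derivatives are $O(e^{-6|r|})$. The mean of the exponential in \eqref{Hint} over the circle $|y|=e^r$ is $J_0(4\pi|ze^r+\bar ze^{-r}|)$, so \eqref{Hint} follows from \eqref{bessel}.

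Now apply Taylor's formula to the exponential. For $j,k\in\mathbb Z$ in the range of convergence, $\int\Upsilon(y)y^j\bar y^kd^\times y$ vanishes if $j\ne k$. If $j=k$, it is a constant multiple of $j^2h(ij/2)$ by Fourier inversion. Hence $z\bar z$ is the only monomial of degree at most $3$ that survives. For $h$ as in Theorem \ref{thm3} (1), $\Upsilon(e^r)$ decays faster than any exponential and no monomial survives.
\end{proof}

\begin{lem}\label{mellin}
Let $w$ be supported on $1\le\RN(x)\le4$, with bounded derivatives, and let $\rho\in\BC^\times$. Then, for any $A\ge0$,
\[
\int_{\BC^\times}w(x)H(\rho\sqrt x)\xi(x)d^\times x\ll\min\Big\{\RN(\rho),\ \frac1{\RN(\rho)},\ \Big(\frac{1+\RN(\rho)}{Z_\xi}\Big)^A\Big\}.
\]
\end{lem}

\begin{proof}
The first bound follows from $H(z)\ll|z|^2$. By \eqref{Hint} and the substitution $x_1=y\sqrt x$, $x_2=\sqrt x/y$, the integral is a constant multiple of
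\[
\iint w(x_1x_2)\Upsilon\big(|x_1/x_2|^{1/2}\big)\xi(x_1)\xi(x_2)e\big(\Tr(\rho x_1+\rho x_2)\big)d^\times x_1d^\times x_2 .
\]
Localize smoothly to $|x_1|\asymp r$, $|x_2|\asymp1/r$, with $r\in2^{\mathbb Z}$, and rescale. The amplitude and its derivatives are $O(\min(r,1/r)^6)$. Lemma \ref{sp}, applied in each variable, gives a further factor
\[
(1+r^2\RN(\rho))^{-1/2}(1+r^{-2}\RN(\rho))^{-1/2}\le1/\RN(\rho).
\]
If $Z_\xi/(1+\RN(\rho))$ is large, the variable of smaller modulus gives a factor $Z_\xi^{-A}$. It remains to sum over $r$.
\end{proof}

The following notation is used in the rest of the paper. Let $X\ge\frac12$, let $c,l\in\CO\smallsetminus\{0\}$ be coprime, and put
\[
C=\RN(c),\qquad Y=X^{1/2}\RN(l),\qquad Z=\max(1,Y/C),\qquad K=CZ\ge X^{1/2}.
\]
Let $w$ be radial and as in Lemma \ref{mellin}. For a sequence $\alpha\lle1$ supported on $\RN(n)\asymp X$, define
\begin{align*}
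\CB(\alpha)&=\frac1Y\sum_{(n,c)=1}\alpha(n)w\Big(\frac n{\sqrt X}\Big)S(l^2n,1;c)H\Big(\frac{l\sqrt n}{c\sqrt{d_F}}\Big),\\
\CS(\alpha,\xi)&=\sum_{(n,c)=1}\alpha(n)\xi(n)S(l^2n,1;c).
\end{align*}
Mellin inversion and Lemma \ref{mellin}, with $\RN(\rho)\asymp Y/C$, give
\begin{equation}\label{sep}
\CB(\alpha)\ll\frac1{KZ}\int_{Z_\xi\le Q^\eps Z}|\CS(\alpha,\xi)|\,d\xi+Q^{-A}.
\end{equation}

\section{Rational points on horospheres}\label{horo}

In this section and in \S\ref{four}, $Z\ge1$ is a free parameter.

Let $G=\mathrm{PSL}_2(\BC)=\mathrm{PGL}_2(\BC)$, and put
\[
\bn(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad\ba(y)=\begin{pmatrix}y&0\\0&1\end{pmatrix},\qquad\bn^-(z)=\begin{pmatrix}1&0\\z&1\end{pmatrix}.
\]
For $g=\bn(x)\ba(y)\bn^-(z)$, the Haar measure is $\RN(y)^{-1}dx\,d^\times y\,dz$, and the bottom row of $g$ in $\mathrm{SL}_2(\BC)$ is $\pm y^{-1/2}(z,1)$. Let $U=\bn(\BC)$.

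For a non-zero ideal $\fb$, let $\Gamma$ be the image in $G$ of $\Gamma_0(\fb)\cap\mathrm{SL}_2(\CO)$. Then $\RN(\fb)\ll\mathrm{vol}(\Gamma\backslash G)\lle\RN(\fb)$. The norm $\|\Psi\|$ on $L^2(\Gamma\backslash G)$ is taken with respect to the invariant \emph{probability} measure.

\subsection{Hecke operators and Fourier coefficients}

For $(m,\fb)=1$ let
\[
T_m\Psi(g)=\frac1{|m|}\sum_{(d)\mid m}\ \sum_{\lambda\bmod d}\Psi\big(\bn(\lambda/d)\ba(m/d^2)g\big).
\]
These operators are self-adjoint and satisfy $T_mT_n=\sum_{(d)\mid(m,n)}T_{mn/d^2}$. On the orthogonal complement of the constants,
\begin{equation}\label{ram}
\|T_m\|\le\tau(m)\RN(m)^\theta .
\end{equation}
Indeed, the continuous spectrum is tempered and the residual spectrum consists of the constants. For the cuspidal spectrum we use the theorem of Blomer and Brumley \cite{BB}: the Satake parameters at $\fp$ of a unitary cuspidal representation of $\mathrm{GL}_2$ over $F$ have modulus at most $\RN(\fp)^{7/64}$.

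Put
\[
\widehat\Psi(n;g)=\int_{\BC/\CO}\Psi(\bn(x)g)\psi(-nx)dx,\qquad\CA_n\Psi(g)=|n|\,\widehat\Psi(n;\ba(1/n)g)\quad(n\ne0).
\]
Inserting the Fourier expansion into the definition of $T_m$ gives
\begin{equation}\label{AT}
\CA_nT_m=\CA_{mn}\qquad\text{if }(m,n\fb)=1 .
\end{equation}
Given $M,\delta>0$, we view $\CA_n$ as an operator from $L^2(\Gamma\backslash G)$ to $L^2(\Omega)$, where
\[
\Omega=\{\ba(y)\bn^-(z):M/2\le\RN(y)\le4M,\ \RN(z)\le\delta\}
\]
carries the measure $\delta^{-1}d^\times y\,dz$.

\begin{lem}\label{Alem}
Let $R=M\RN(\fb)/\delta$. Then
\begin{align}
\Big\|\sum_{0<\RN(n)\le L}\alpha_n\CA_n\Big\|^2&\lle(R+L)\sum_n|\alpha_n|^2,\label{A1}\\
\|\CA_n\|^2&\lle R\Big(1+\frac{\RN(n)\RN(n,\fb)}{R\,\RN(\fb)}\Big)^{1/2}.\label{A2}
\end{align}
\end{lem}

\begin{proof}
By dyadic subdivision, we may assume $\RN(n)\asymp L$. Let $\Omega'\subset U\backslash G$ be given by $\RN(y)\asymp M/L$ and $\RN(z)\le\delta$. Then
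\begin{equation}\label{A3}
\|\CA_n\Psi\|^2\ll\frac M\delta\int_{\Omega'}|\widehat\Psi(n;g)|^2dg .
\end{equation}
The bottom rows of the elements of $\Omega'$ lie in some $\mathcal D(A,B)$ with $AB\asymp\delta L/M=\RN(\fb)L/R$, and their second entries have norm $\asymp B$.

A coset in $\bn(\CO)\backslash\Gamma$ is determined by its bottom row, which is primitive in $\fb\oplus\CO$. By Lemma \ref{prim}, the fibres of the map $\bn(\CO)\backslash U\Omega'\to\Gamma\backslash G$ have $O(1+L/R)$ elements. Parseval's identity and \eqref{A3} give $\sum_n\|\CA_n\Psi\|^2\lle(R+L)\|\Psi\|^2$, and \eqref{A1} follows.

For \eqref{A2}, let $\eta$ be a bounded function supported on $U\Omega'$, with $\eta(\bn(x)g)=\psi(nx)\eta(g)$ and $\int_{U\backslash G}|\eta|^2=1$. Put $\mathcal P(g)=\sum_{\gamma\in\bn(\CO)\backslash\Gamma}\eta(\gamma g)$, so that
\[
\int_{U\backslash G}\widehat\Psi(n;g)\overline{\eta(g)}\,dg=\int_{\Gamma\backslash G}\Psi\overline{\mathcal P}\,dg .
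\]
Let $\mathbf s_k=\left(\begin{smallmatrix}0&-1/k\\k&0\end{smallmatrix}\right)$. Unfolding and the Bruhat decomposition give
\[
\int_{\Gamma\backslash G}|\mathcal P|^2dg\ll1+\sum_{0\ne k\in\fb}|S(n,n;k)|\int_G|\eta(g)\eta(\mathbf s_kg)|\,dg .
\]
If $g\in U\Omega'$ has rows $u,v$, then $\mathbf s_k\bn(x)g$ has bottom row $k(u+xv)$. This lies in $\mathcal D(A,B)$ only for $x$ in a disc of measure $O(1/\RN(k))$. Taking its determinant with $v$, we see that also $\RN(k)\ll AB$. Since $\mathbf s_k$ is an involution, the inequality $2|\eta(g)\eta(\mathbf s_kg)|\le|\eta(g)|^2+|\eta(\mathbf s_kg)|^2$ on the common support shows that the last integral is $O(1/\RN(k))$. By Weil's bound,
\[
\int_{\Gamma\backslash G}|\mathcal P|^2dg\lle1+\sum_{\substack{0\ne k\in\fb\\ \RN(k)\ll\RN(\fb)L/R}}\frac{\RN(n,k)^{1/2}}{\RN(k)^{1/2}}\lle1+\Big(\frac{\RN(n,\fb)L}{\RN(\fb)R}\Big)^{1/2}.
\]
Now \eqref{A2} follows from \eqref{A3} by duality.
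\end{proof}

\subsection{Equidistribution}

Given $D,\delta>0$ and $Z\ge1$, let $\partial$ denote any monomial in the six vector fields that generate the right translations by
\begin{equation}\label{fields}
\bn(r\iota D^{-1/2}),\quad\ba(\exp(r\iota Z^{-1/2})),\quad\bn^-(r\iota\delta^{1/2})\qquad(r\in\mathbb R,\ \iota\in\{1,i\}).
\end{equation}

\begin{prop}\label{equi}
Let $\Psi$ be smooth on $\Gamma\backslash G$. Suppose that for every $\partial$ we have $\|\partial\Psi\|\lle1$ and $\partial\Psi\ll_\partial Q^{A_0}$, with $A_0$ fixed. Put $C=\RN(c)$, $P=\RN(c,\fb^\infty)$ and $R=D\RN(\fb)/\delta$. Then
\begin{multline*}
\sumx_{\lambda\bmod c}\Psi(\bn(\lambda/c))-\varphi(c)\widehat\Psi(0;1)\\
\lle PZC^{(1+\theta)/2}R^{1/2}\Big(1+\frac{D^2}{RC^2}\Big)^{1/4}\Big(1+\frac C{R\,\RN(\fb)}\Big)^{1/8}.
\end{multline*}
\end{prop}

\begin{proof}
The left side equals $\sum_{n\ne0}S(n,0;c)\widehat\Psi(n;1)$. By partial integration, the terms with $\RN(n)>Q^\eps D$ are negligible. So we restrict to $M\le\RN(n)<2M$ with $M\lle D$. Write
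\[
n=n'n''m,\qquad n'\mid\fb^\infty,\quad n''\mid c^\infty,\quad(n'',\fb)=(m,c\fb)=1 .
\]
Up to units, there are $\lle1$ choices of $n'$ and $n''$, and we fix one. Put $t=\RN(n'n'')$, $t'=\RN(n')$ and $L=M/t$. The Ramanujan sum $S(n,0;c)$ is independent of $m$, and its modulus is at most $\RN(n,c)\le\min(C,Pt/t')$.

Consider $\CT=\sum_m\alpha_mT_m$ over the present range of $m$, with $|\alpha_m|\le1$. The Hecke relations give $\CT\CT^*=\sum_k\beta_kT_k$, where $(k,\fb)=1$, $\RN(k)\le4L^2$ and $\beta_k\lle L/|k|$. In particular $\sum|\beta_k|^2\lle L^2$. As the Hecke operators commute,
\[
\|\CA_{n'}T_{n''}\CT\|^2=\|\CA_{n'}T_{n''}^2\CT\CT^*\CA_{n'}^*\|\le\|\CA_{n'}T_{n''}^2\|\,\|\CA_{n'}\CT\CT^*\| .
\]
The $\CA_n$ annihilate constants. Hence the first factor is $\lle t^\theta\|\CA_{n'n''}\|$ by \eqref{ram} and \eqref{AT}, and we apply \eqref{A2} to it. To the second we apply \eqref{AT} and \eqref{A1}. Since $M\lle D$, this gives
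\begin{equation}\label{op}
\|\CA_{n'}T_{n''}\CT\|\lle t^{\theta/2}(LR)^{1/2}\Big(1+\frac{t'D^2}{t^2R}\Big)^{1/4}\Big(1+\frac{tt'}{R\,\RN(\fb)}\Big)^{1/8}.
\end{equation}

Let $\omega(y)$ be a smooth cutoff to $M/2\le\RN(y)\le4M$ which equals $1$ on $M\le\RN(y)\le2M$. We have $\widehat\Psi(n;1)=|n|^{-1}\CA_n\Psi(\ba(n))$, so Mellin inversion gives
\[
\sum_m\widehat\Psi(n;1)=\frac1{\sqrt M}\iint\omega(y)\overline{\xi(y)}\,(\CA_{n'}T_{n''}\CT_\xi\Psi)(\ba(y))\,d^\times y\,d\xi,
\]
where $\CT_\xi$ has coefficients $\alpha_m=\xi(n)\sqrt M/|n|$. All our operators commute with right translations. Integrate by parts four times in $y$, and apply Sobolev's inequality on the disc $\RN(z)\le\delta$. The inner integral is then
\[
\ll(1+Z_\xi/Z)^{-2}\max_{\deg\partial\le6}\|\CA_{n'}T_{n''}\CT_\xi\partial\Psi\|_{L^2(\Omega)} .
\]
The integral over $\xi$ contributes a factor $O(Z)$. By \eqref{op}, the part of the sum under consideration is $\lle$ the asserted bound, with $P$ replaced by
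\[
\min(1,Ps/t')\,s^{(\theta-1)/2}(1+t'/s^2)^{1/4}(1+st')^{1/8},\qquad s=t/C .
\]
For $s\le1$ this is $\ll Ps^{\theta/2}(t')^{-5/8}\le P$. For $s\ge1$ it is
\[
\ll s^{\theta/2-1/4}\min(1,Ps/t')(1+t'/s)^{3/8}\ll P.\qedhere
\]
\end{proof}

\subsection{Pairs of lattice points}

Let $\fb=(ab)$ with $(a,b)=1$. The row lattices $\mathcal L_1=b\CO\oplus\CO$ and $\mathcal L_2=a\CO\oplus\CO$ are stable under $\Gamma$.

\begin{lem}\label{pairs}
Let $\mathcal N(g)$ count the linearly independent pairs $(u_1,u_2)\in\mathcal L_1\times\mathcal L_2$ with $u_ig\in\mathcal D(A_i,B_i)$. Put $V_1=A_1B_1/\RN(b)$ and $V_2=A_2B_2/\RN(a)$. Then $\mathcal N(g)\ll Q^{O(1)}$ and
\[
\|\mathcal N\|^2\lle V_1V_2(1+V_1)(1+V_2).
\]
\end{lem}

\begin{proof}
We first show that the mean of $\mathcal N$ is $\lle V_1V_2$. Sort the pairs by their determinant $m$, which satisfies $0<\RN(m)\ll\max(A_1B_2,A_2B_1)$.

The integral matrices of determinant $m$ whose rows have contents $d_1,d_2$ form $\lle\RN(m)/\RN(d_1d_2)$ orbits under right multiplication by $\mathrm{SL}_2(\CO)$. The cosets $\gamma\Gamma$ are parametrized by their first columns in $\mathbb P^1(\CO/ab)$. The conditions $u_i\gamma\in\mathcal L_i$ determine this point modulo $b/(b,d_1)$ and modulo $a/(a,d_2)$, which leaves $\lle\RN(d_1d_2)$ cosets. So the pairs of determinant $m$ in $\mathcal L_1\times\mathcal L_2$ form $\lle\RN(m)$ orbits under $\Gamma$.

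By unfolding, each orbit contributes to the mean $O(1/\RN(ab))$ times the volume of the set of $g\in\mathrm{SL}_2(\BC)$ with rows in $m^{-1}\mathcal D(A_1,B_1)$ and $\mathcal D(A_2,B_2)$. With $x=g_{11}g_{22}$, the Haar measure is proportional to $d^\times g_{11}d^\times g_{12}dx$. The volume is therefore
\[
\ll\int_\BC\log^+\frac{A_1B_2}{\RN(mx)}\,\log^+\frac{A_2B_1}{\RN(m(x-1))}\,dx\lle\frac{\min(A_1B_2,A_2B_1)}{\RN(m)} .
\]
Summing over $m$ proves the claim about the mean.

Next write $\mathcal N=\sum_{(d_1),(d_2)}\mathcal N_{d_1,d_2}$, where now $u_i$ is $d_i$ times a primitive vector of $\mathcal L_i$. As $d_1d_2\mid m$, we have $\RN(d_1d_2)\le Q^{O(1)}$. Lemma \ref{prim} gives $\mathcal N_{d_1,d_2}\ll(1+V_1)(1+V_2)$. The first part, applied to the sets $d_i^{-1}\mathcal D(A_i,B_i)$, shows that the mean of $\mathcal N_{d_1,d_2}$ is $\lle V_1V_2/\RN(d_1d_2)^2$. We multiply these two bounds and use Minkowski's inequality.
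\end{proof}

\section{Sums of Kloosterman sums}

\subsection{Four smooth variables}\label{four}

For $1\le i\le4$, let $w_i$ be supported on $\RN(x)\asymp N_i$, where $N_i\gg1$, and let its derivatives of order $j$ be $O_j((Z/N_i)^{j/2})$. Put $\Pi=N_1N_2N_3N_4$ and $C=\RN(c)$.

\begin{prop}\label{quad}
Suppose that $(a,bc)=1$ and $\RN(b)\Pi\ll\RN(a)C^2Z^2$. Then
\begin{multline*}
\sum_{n_1,\dots,n_4}\prod_iw_i(n_i)\,S(bn_1n_2,a^{-1}n_3n_4;c)\\
\lle\Pi+\RN(c,b^\infty)\RN(a)Z^5C^{(3+\theta)/2}\Big(1+\frac{N_1N_2}{N_3N_4}\Big)^{1/4}\Big(1+\frac\Pi{\RN(b)CZ^4}\Big)^{1/8}.
\end{multline*}
\end{prop}

\begin{proof}
We may assume $N_2\le N_1$ and $N_4\le N_3$. After replacing $Z$ by $Q^\eps Z$, we may also assume that $\widehat w_i(y)$ is negligible and rapidly decaying for $\RN(y)\ge Z/N_i$. Let $W_i$ be a smooth truncation of $\widehat w_i$ to $\RN(y)\le2Z/N_i$. Define
\[
f_1(s,t)=w_2(s/b)W_1(t),\qquad f_2(s,t)=W_3\Big(\frac s{ac}\Big)w_4(ct),\qquad E_i(g)=\sum_{u\in\mathcal L_i}f_i(ug),
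\]
and put $\Phi=E_1E_2$. This is a function on $\Gamma\backslash G$ with $\fb=(ab)$. Up to negligible errors, Poisson summation in $n_1$ and in $n_3$ gives
\begin{align}
\sum_{n_1,n_2}w_1(n_1)w_2(n_2)\psi(bn_1n_2x)&=E_1(\bn(x)),\label{E1}\\
\sum_{n_3,n_4}w_3(n_3)w_4(n_4)\psi\Big(\frac{(a\lambda)^{-1}n_3n_4}c\Big)&=\sum_{\substack{k,n_4\\ n_4\equiv a\lambda k\ (c)}}W_3\Big(\frac kc\Big)w_4(n_4)=E_2(\bn(\lambda/c)).\notag
\end{align}
Thus we must bound $\sum^\star_\lambda\Phi(\bn(\lambda/c))$. Write $\Phi=\Phi_0+\Psi$, where $\Phi_0$ collects the linearly dependent pairs $(u_1,u_2)$ and $\Psi$ the independent ones. We claim that
\begin{equation}\label{degen}
\sumx_{\lambda\bmod c}\Phi_0(\bn(\lambda/c))\lle\Pi,\qquad\widehat\Phi_0(0;1)\lle\frac\Pi C,\qquad\widehat\Phi(0;1)\lle\frac\Pi C .
\end{equation}
Note that $f_1\ll N_1$ and $f_2\ll N_3$. Let $bn_2$ and $ak$ be the first entries of $u_1$ and $u_2$.

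In the first sum, $u_1\bn(\lambda/c)=(bn_2,k'/c)$ and $u_2\bn(\lambda/c)=(ak,n_4/c)$, where $k'\in\CO$ and $akk'=bn_2n_4\ne0$. Given $n_2$ and $n_4$, there are $\lle1$ pairs $k,k'$. For each, at most $\RN(n_4,c)$ units $\lambda$ satisfy $a\lambda k\equiv n_4\pmod c$. Summing over $n_2$ and $n_4$ gives the first bound.

In $\widehat\Phi_0(0;1)$ we have $n_2\neq0$ and $u_2\ne0$, and hence $k\ne0$. So $u_1=bn_2(1,r)$ and $u_2=ak(1,r)$, with $r$ in the fractional ideal $(bn_2,ak)^{-1}$. Each class of $r$ modulo $\CO$ unfolds to an integral over $x\in\BC$, which the factor $w_4(cak(x+r))$ confines to a set of measure $O(N_4/(C\RN(ak)))$. Therefore
\[
\widehat\Phi_0(0;1)\ll\frac{N_1N_3N_4}C\sum_{\RN(n_2)\asymp N_2}\ \sum_{0<\RN(k)\ll CZ}\frac{\RN(bn_2,k)}{\RN(k)}\lle\frac\Pi C .
\]

Finally, Poisson summation gives
\[
E_2(\bn(x))=\frac1C\sum_{k,k'}W_3(k/c)\widehat w_4(k'/c)\psi(-akk'x).
\]
By \eqref{E1}, $\widehat\Phi(0;1)$ is a sum over the $\lle N_1N_2$ solutions of $akk'=bn_1n_2$, with terms of size $O(N_3N_4/C)$. This proves \eqref{degen}. In particular $\varphi(c)\widehat\Psi(0;1)\lle\Pi$.

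It remains to apply Proposition \ref{equi}. The function $f_i$ is supported in $\mathcal D(A_i,B_i)$ with
\[
A_1\asymp\RN(b)N_2,\qquad B_1\asymp\frac Z{N_1},\qquad A_2\asymp\frac{\RN(a)CZ}{N_3},\qquad B_2\asymp\frac{N_4}C .
\]
Each derivative of $f_i$ in $s$ costs $(Z/A_i)^{1/2}$, and each derivative in $t$ costs $(Z/B_i)^{1/2}$. Our hypothesis says that $A_1/B_1\ll A_2/B_2$. Choose
\[
D=\frac{\RN(a)C^2Z^2}{N_3N_4}\asymp\frac{ZA_2}{B_2},\qquad\delta=\frac{\RN(b)N_1N_2}{Z^2}\asymp\frac{A_1}{ZB_1}.
\]
Since $(s,t)\bn(x)=(s,t+xs)$ and $(s,t)\bn^-(z)=(s+zt,t)$, the vector fields \eqref{fields} preserve the supports of the $f_i$ and all these bounds. Hence $\partial\Psi\ll N_1N_3\,\mathcal N$. In Lemma \ref{pairs} we have $V_1\asymp ZN_2/N_1\le Z$ and $V_2\asymp ZN_4/N_3\le Z$, so $\|\partial\Psi\|\lle Z^2\Pi^{1/2}$. Moreover
\[
R=\frac{\RN(a)^2C^2Z^4}\Pi,\qquad\frac{D^2}{RC^2}=\frac{N_1N_2}{N_3N_4},\qquad\frac C{R\,\RN(\fb)}\le\frac\Pi{\RN(b)CZ^4}.
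\]
Proposition \ref{equi}, applied to $\Psi/(Z^2\Pi^{1/2})$, completes the proof.
\end{proof}

\begin{cor}\label{quadcor}
Suppose that $(b,c)=1$ and $\RN(b)\Pi\ll C^2Z^2$. Then
\begin{multline*}
\sum_{(n_1n_2n_3n_4,c)=1}\prod_iw_i(n_i)\,S(bn_1n_2n_3n_4,1;c)\\
\lle\Pi+P(c)Z^5C^{(3+\theta)/2}\Big(1+\frac\Pi{\RN(b)CZ^4}\Big)^{1/8}.
\end{multline*}
\end{cor}

\begin{proof}
By symmetry, assume $N_1N_2\le N_3N_4$. Write the Kloosterman sum as $S(bn_1n_2,n_3n_4;c)$, and factor it into local sums $S_p$, one for each $p^j\,\|\,c$. By \eqref{deg},
\[
\one_{p\nmid n_1n_2n_3n_4}S_p=\begin{cases}(1-\one_{p\mid n_1})(1-\one_{p\mid n_2})S_p,&j\ge2,\\
S_p+\one_{p\mid n_1n_2n_3n_4}-\RN(p)\one_{p\mid n_1n_2}\one_{p\mid n_3n_4},&j=1.\end{cases}
\]
Expand by inclusion--exclusion. Apart from $S_p$ itself, each term imposes $p\mid n_i$ for all $i$ in a non-empty set $J$. For these $i$ we replace $n_i$ by $pn_i$, and so $N_i$ by $N_i/\RN(p)$. Starting from $a=1$, we obtain $\lle1$ sums of the type in Proposition \ref{quad}, as follows.

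If $j\ge2$, then $J\subset\{1,2\}$ and $b$ becomes $bp^{|J|}$. The modulus is unchanged, and both $\Pi$ and $N_1N_2/(N_3N_4)$ decrease.

If $j=1$, the factor $S_p$ is absent. By twisted multiplicativity, $c$ becomes $c/p$ and $b/a$ becomes $p^{|J|-2}b/a$. Thus $a$ is multiplied by $p$ if $|J|=1$, and $b$ by $p^{|J|-2}$ otherwise. The coefficient of the term is $O(1)$ if $|J|=1$ and $O(\RN(p))$ otherwise. In the first term of Proposition \ref{quad}, the coefficient is absorbed by the decrease of $\Pi$. In the second, the coefficient and $\RN(a)$ together lose $O(\RN(p))$, and the factor with exponent $\frac14$ loses at most $\RN(p)^{1/2}$. These losses are recovered from $C^{3/2}$.

In both cases $\RN(b)\Pi/(\RN(a)C^2)$ is unchanged, $\Pi/(\RN(b)C)$ does not increase, and the condition $(a,bc)=1$ persists. In the end $\RN(c,b^\infty)$ is at most the original $P(c)$.
\end{proof}

\subsection{Sums of types I and II}

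We return to the notation of \eqref{sep}, and call a sequence \emph{smooth of length $N$} if it has the form $w_0(\RN(n)/N)$, where $w_0$ is supported in $[\frac12,2]$ and has derivatives $\lle1$. Convolution is multiplicative, and all sequences are $\lle1$.

\begin{lem}\label{typeI}
Let $\alpha=w_1*w_2*\beta$, where $w_i$ is smooth of length $N_i\ge1$, and $\beta$ is supported on norms $\asymp X/(N_1N_2)$. If $N_1N_2\gg X^{1/2}$, then $\CB(\alpha)\lle X^{1/2}$.
\end{lem}

\begin{proof}
Let $(b,c)=1$. By Poisson summation,
\begin{multline}\label{two}
\sum_{(n_1n_2,c)=1}w_1(n_1)w_2(n_2)\xi(n_1n_2)S(n_1n_2,b;c)\\
=\frac1{C^2}\sum_{k_1,k_2}\widehat{w_1\xi}\Big(\frac{k_1}c\Big)\widehat{w_2\xi}\Big(\frac{k_2}c\Big)\sumx_{n_1,n_2\bmod c}S(n_1n_2,b;c)\psi\Big(-\frac{k_1n_1+k_2n_2}c\Big).
\end{multline}
The complete sum factors over $p^j\,\|\,c$. Without the restriction $p\nmid n_1n_2$, the local factor would be $\RN(p^j)S(b-k_1k_2,0;p^j)$, by orthogonality in $n_1$. By \eqref{deg}, the restriction changes this by at most $2\RN(p)$ if $j=1$, and not at all otherwise. So the complete sum is $\lle C\,\RN(b-k_1k_2,c)$.

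By Lemma \ref{sp}, $\widehat{w_i\xi}(k_i/c)\lle N_iZ_\xi^{-1/2}$, and we may assume $\RN(k_i)\lle K_i=CZ_\xi/N_i$. Treating $k_1k_2=0$ separately, we find
\[
\sum_{k_1,k_2}\RN(b-k_1k_2,c)\lle K_1+K_2+C+K_1K_2 .
\]
Thus \eqref{two} is $\lle N_1N_2+CZ_\xi$. Take $b=l^2m$, and sum over $m$ in the support of $\beta$. By \eqref{sep}, $\CB(\alpha)\lle X/K+X/(N_1N_2)\ll X^{1/2}$.
\end{proof}

\begin{lem}\label{typeII}
Let $\alpha=\beta_1*\beta_2$, with factors supported on norms $\asymp B$ and $\asymp X/B$, where $B\gg X^{1/2}$. Then
\[
\CB(\alpha)\lle X^{1/2}+Z^{-1}(XB/K)^{1/2}.
\]
\end{lem}

\begin{proof}
For $(m,c)=1$ we have
\begin{equation}\label{gauss}
S(m,1;c)=\frac1{\varphi(c)}\sum_{\chi\bmod c}g(\overline\chi)^2\chi(m),
\end{equation}
where the Gauss sums satisfy $|g(\chi)|^2\le C$. The Cauchy--Schwarz inequality and \eqref{ls2} bound the integral in \eqref{sep} by $Q^\eps\big(X(K+B)(K+X/B)\big)^{1/2}$. Since $X/B\ll K$, the lemma follows.
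\end{proof}

\subsection{Sums over primes}

\begin{lem}\label{comb}
Let $\nu_1\ge\nu_2\ge\dots\ge0$ have sum $1$, with finitely many non-zero. If no subsum lies in $[\frac37,\frac47]$, then one of the following holds:
\begin{enumerate}
\item $\nu_1>\frac47$, or else $\nu_2>\frac17$ and $\nu_1+\nu_2>\frac47$;
\item $\nu_5>\frac17$ and $\nu_3+\nu_4+\nu_5>\frac47$.
\end{enumerate}
\end{lem}

\begin{proof}
Call a set of indices heavy if its sum exceeds $\frac47$. Of a set and its complement, exactly one is heavy. A heavy set stays heavy when an index with $\nu_i\le\frac17$ is deleted. Let $r$ be the number of $\nu_i>\frac17$. If $\{1,2\}$ is heavy, we obtain (1). Otherwise no pair is heavy while $\{3,\dots,r\}$ is heavy, so $r\ge5$. Then $\nu_3+\nu_4+\nu_5>\frac37$, so this sum exceeds $\frac47$.
\end{proof}

Let $\Lambda_X(n)$ be the von Mangoldt function of the ideal $(n)$, restricted to $X\le\RN(n)\le4X$.

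\begin{prop}\label{primes}
We have $\CB(\Lambda_X)\lle P(c)^{1/2}E$ with $E=X^{15/28}$. If $C\ge Y$, we may also take
\begin{equation}\label{Edef}
E=X^{1/2}+X^{11/14}C^{-1/2}+X^{7/11}C^{-(5-3\theta)/22}+X^{5/8}C^{-(5-4\theta)/24}.
\end{equation}
\end{prop}

\begin{proof}
For bounded $X$ this is trivial from \eqref{sep}, so let $X$ be large. On ideals of norm at most $4X$, Heath-Brown's identity \cite{HB} reads
\begin{equation}\label{HB}
\Lambda=\sum_{j=1}^J(-1)^{j-1}\binom Jj\mu_0^{*j}*1^{*(j-1)}*\log\RN,
\end{equation}
where $\mu_0$ is the M\"obius function restricted to norms at most $(4X)^{1/J}$. Take $J=8$, pass from ideals to generators, and partition each variable smoothly and dyadically. It then suffices to bound $\CB(\alpha)$, where $\alpha$ is a convolution of at most $16$ sequences of lengths $N_1\ge N_2\ge\dots\ge1$ with $X'=\prod N_i\asymp X$. Put $\nu_i=\log N_i/\log X'$. The factors with $\nu_i>\frac17$ are smooth.

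Both choices of $E$ satisfy $E\ge X^{1/2}$ and $E\ge X^{11/14}K^{-1/2}$. So Lemma \ref{typeII} suffices if some subsum lies in $[\frac37,\frac47]$. Lemma \ref{typeI} covers case (1) of Lemma \ref{comb}. Here, if $\nu_1>\frac47$, we insert a second smooth factor supported on the units.

In case (2), put $B=N_3N_4N_5$ and $\Pi=N_1N_2N_3N_4$. Then
\[
X^{4/7}\ll B\ll X^{3/5},\qquad\Pi\ge B^{4/3}.
\]
Lemma \ref{typeII} again suffices, unless
\begin{equation}\label{Blarge}
B>P(c)E^2Z^2K/X .
\end{equation}
Assume \eqref{Blarge}. Let $m$ be the product of all the variables except the first four, so that $\RN(m)\asymp X/\Pi$. We apply Corollary \ref{quadcor} with $b=l^2m$, with $\xi$ absorbed in the weights, and with $Q^\eps Z$ in place of $Z$. This is allowed because $\RN(b)\Pi\asymp Y^2\le C^2Z^2$. Sum trivially over $m$, and use \eqref{sep}, $\RN(b)\gg X/\Pi$ and $C=K/Z$. We get
\[
\CB(\alpha)\lle X^{1/2}+P(c)\Big(X\Pi^{-1}K^{\frac12+\frac\theta2}Z^{\frac72}+X^{\frac78}\Pi^{-\frac34}K^{\frac38+\frac\theta2}Z^{\frac{25}8}\Big).
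\]
By $\Pi\ge B^{4/3}$ and \eqref{Blarge},
\begin{equation}\label{final}
\CB(\alpha)\lle X^{1/2}+X^{\frac73}E^{-\frac83}K^{\frac\theta2-\frac56}Z^{\frac56}+X^{\frac{15}8}E^{-2}K^{\frac\theta2-\frac58}Z^{\frac98}.
\end{equation}

If $C\ge Y$, then $Z=1$ and $K=C$, and \eqref{final} is $O(E)$ for the choice \eqref{Edef}.

If $E=X^{15/28}$, then \eqref{Blarge}, $B\ll X^{3/5}$ and $K\ge X^{1/2}$ force $Z\ll X^{1/70}$. The last two terms of \eqref{final} are then $O(X^{1/2+\theta/4})$ and $O(X^{71/140+\theta/4})$. Both are admissible, since $\frac\theta4=\frac7{256}<\frac1{35}=\frac{15}{28}-\frac{71}{140}$.
\end{proof}

\begin{lem}\label{avg}
For $\RN(c),\RN(l)\le Q^{10}$ and $X\le Q^3$, we have $|\CB(\Lambda_X)|^2\lle\mathcal M(c,X)$, where $\mathcal M(c,X)$ is independent of $l$ and $w$, and
\[
\sum_{0<\RN(c)\le Q^{10}}\frac{\mathcal M(c,X)}{\RN(c)}\lle X .
\]
\end{lem}

\begin{proof}
In \eqref{sep}, open the Kloosterman sum and apply the Cauchy--Schwarz inequality in $\lambda$ and $\xi$. The factor $l^2$ only permutes the $\lambda$. Dropping the condition $(n,c)=1$ changes each sum over $n$ by $\lle1$. So we may take
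\[
\mathcal M(c,X)=1+\frac C{C^2+X}\sum_{Z'}\frac1{Z'}\int_{Z_\xi\le Z'}\ \sumx_{\lambda\bmod c}\Big|\sum_n\Lambda_X(n)\xi(n)\psi(\lambda n/c)\Big|^2d\xi,
\]
where $Z'$ runs over the powers of $2$ in $[1,Q^{13}]$. Now apply \eqref{ls1} for each $\xi$ and each dyadic range of $C$.
\end{proof}

\section{The explicit formula}

Let $\widehat\phi$ be supported in $[-\sigma,\sigma]$ with $\sigma<2$. By \cite[Lemma 4.1]{LQ},
\begin{equation}\label{expl}
D_1(f,\phi)=\widehat\phi(0)+\frac{\phi(0)}2-\Sigma_1(f)-\Sigma_2(f)+O\Big(\frac{\log(3+|t_f|)+\log\log Q}{\log Q}\Big),
\end{equation}
where
\[
\Sigma_j(f)=2\sum_{\fp\nmid\fq}\widehat\phi\Big(\frac{j\log\RN(\fp)}{\log\RN(\fq)}\Big)\frac{\lambda_f(\fp^j)\log\RN(\fp)}{\RN(\fp)^{j/2}\log\RN(\fq)} .
\]
Take a smooth partition of unity $\sum_{X\in2^{\mathbb Z}}w_0(\,\cdot\,/X)=1$ with $w_0$ supported in $[1,4]$. In the definition of $\CB$, let
\[
w(x)=\frac{w_0(\RN(x))}{|x|}\,\widehat\phi\Big(\frac{\log(X\RN(x))}{\log\RN(\fq)}\Big).
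\]
For $\fq=\fv\fw$ put
\[
\mathcal R(\fv)=\sum_{\frac12\le X\le(2Q)^\sigma}\ \sum_{\substack{(l)\mid\fw^\infty\\ \RN(l)\le Q^{10}}}\ \sum_{\substack{c\in\fv,\ (c,l)=1\\0<\RN(c)\le Q^{10}}}\frac{\RN(\fv)}{\RN(c)}|\CB(\Lambda_X)| .
\]
There are $\lle1$ values of $X$ and of $(l)$.

\begin{lem}\label{red}
Fix $\eta>0$. Then \eqref{main} holds for those $\fq$ with $\sum_{\fv\mid\fq}\mathcal R(\fv)\ll Q^{1-\eta}$.
\end{lem}

\begin{proof}
Weil's bound and $H(z)\ll\min(1,|z|^2)$ give
\begin{equation}\label{triv}
\frac{S(m,1;c)}{\RN(c)}H\Big(\frac{\sqrt m}{c\sqrt{d_F}}\Big)\ll\min\Big\{\frac{\RN(m)^{1/4+\eps}}{\RN(c)^{1+\eps}},\ \frac{\RN(m)^{1/2}}{\RN(c)^{3/2-\eps}}\Big\}.
\end{equation}
So the Kloosterman term in Proposition \ref{kuz} is $\lle\RN(\fn)^{1/4}$. It follows that $\sum_f\omega_f^\star h(t_f)\asymp\varphi(\fq)$, and that $\sum_f\omega_f^\star h(t_f)\Sigma_2(f)\lle Q^{\sigma/4}$.

To average the error term in \eqref{expl}, fix $6<N'<N$ and put $h_0(t)=\cosh(\pi t/4)^{-4}(t^2+4)^{-N'/2}$. This function lies in $\mathscr H^+(\frac74,N')$ and is positive on the spectrum, including its exceptional part. We have $|h(t_f)|\log(3+|t_f|)\ll h_0(t_f)$ and $\sum_f\omega_f^\star h_0(t_f)\ll\varphi(\fq)$, which is enough.

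It remains to prove that
\[
\sum_f\omega_f^\star h(t_f)\Sigma_1(f)\lle Q^{\sigma/2}+\sum_{\fv\mid\fq}\mathcal R(\fv).
\]
Apply Proposition \ref{kuz}. Its error term contributes $\lle Q^{\sigma/2}$. The first bound in \eqref{triv} lets us discard $\RN(l)>Q^{10}$, and the second then lets us discard $\RN(c)>Q^{10}$, at a total cost of $O(1)$.

Write $c=c_1c_2$ with $c_2\mid l^\infty$ and $(c_1,l)=1$. By \eqref{deg}, the Kloosterman sum vanishes unless $c_2$ is square-free. In that case $c_2\mid l$ and
\[
S(l^2n,1;c)=\mu(c_2)S\big((l/c_2)^2n,1;c_1\big).
\]
Thus the term $(c,l)$ is $\mu(c_2)\RN(c_2)^{-2}$ times the term $(c_1,l/c_2)$, and $c_1\in\fv$. So it suffices to consider $(c,l)=1$.

Finally, insert the partition of unity, and replace the primes not dividing $\fq$ by the prime powers coprime to $c$. This affects $\lle X^{1/2}$ values of $n$, so by \eqref{triv} it changes $\CB$ by $\lle X^{1/4}$. The total change is $\lle Q^{\sigma/4}$.
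\end{proof}

\section{Proof of the theorems}

\subsection{Proof of Theorem \ref{thm1}}

By its Euler product, $\sum_{c\ne0}\RN(c,\fq)P(c)^{1/2}\RN(c)^{-1-\eps}\ll_\eps Q^\eps$. Hence Proposition \ref{primes} gives $\mathcal R(\fv)\lle Q^{15\sigma/28}$ for every $\fv\mid\fq$. For $\sigma<\frac{28}{15}$, we conclude by Lemma \ref{red}.

Now let $\fq$ be prime. By Lemma \ref{avg} and the Cauchy--Schwarz inequality,
\begin{equation}\label{R1}
\mathcal R((1))\lle Q^{\sigma/2}.
\end{equation}
In $\mathcal R(\fq)$ we have $l=1$ and $C\ge Q\ge Y$. So \eqref{Edef} gives
\begin{equation}\label{Rq}
\mathcal R(\fq)\lle Q^{\frac\sigma2}+Q^{\frac{11\sigma}{14}-\frac12}+Q^{\frac{7\sigma}{11}-\frac{5-3\theta}{22}}+Q^{\frac{5\sigma}8-\frac{5-4\theta}{24}}.
\end{equation}
All the exponents are less than $1$ when
\[
\sigma<\min\Big\{\frac{21}{11},\ \frac{27-3\theta}{14},\ \frac{29-4\theta}{15}\Big\}=\frac{457}{240},
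\]
and Lemma \ref{red} applies again. \qed

\subsection{Proof of Theorem \ref{thm2}}

By Lemma \ref{avg} and the Cauchy--Schwarz inequality,
\[
\Big(\sum_{\fv\mid\fq}\mathcal R(\fv)\Big)^2\lle\sum_X\sum_{0<\RN(c)\le Q^{10}}\frac{\RN(c,\fq)}{\RN(c)}\mathcal M(c,X).
\]
Since $\sum_{\RN(\fq)<2Q}\RN(c,\fq)\lle Q$, the sum of the right side over $\fq$ is $\lle Q^{1+\sigma}$. So $\sum_{\fv\mid\fq}\mathcal R(\fv)>Q^{1-\eps/3}$ for only $O(Q^{\sigma-1+\eps})$ levels. Lemma \ref{red} applies to all the others. \qed

\subsection{Proof of Theorem \ref{thm3}}

(1) In $\mathcal R(\fq)$ the argument of $H$ has norm $O(Q^{\sigma/2-1})$. So $\mathcal R(\fq)$ is negligible by Lemma \ref{Hlem}, and we conclude by \eqref{R1} and Lemma \ref{red}.

(2) Use \eqref{HB} with $J$ large and fixed, decompose dyadically as before, and insert \eqref{gauss} into \eqref{sep}. The principal character has $|g(\chi)|\le1$, so it contributes $\lle X/K\le X^{1/2}$ to $\CB$.

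Let $\chi$ be non-principal. The sum of $\chi\xi$ against a smooth sequence of length $N_i$ vanishes unless $\chi\xi$ is trivial on $\CO^\times$. In that case $\chi\xi$ is a Hecke character whose $L$-function is entire, and the sum is $\lle N_i^{1/2}$ by the Lindel\"of hypothesis. The M\"obius factors can be arranged in two groups, each of length $O(X^{1/2+1/J})$. To these we apply the Cauchy--Schwarz inequality and \eqref{ls2}, and obtain $\CB(\Lambda_X)\lle X^{1/2+1/J}$. Choose $J$ with $\sigma(\frac12+\frac1J)<1$, and apply Lemma \ref{red}.

(3) In $\mathcal R(\fq)$ write $H(z)=\kappa_h|z|^2+H_1(z)$, as in Lemma \ref{Hlem}. The first part gives a smooth radial weight. For it, \eqref{sep} holds with only the characters $\xi(x)=|x|^{i\nu}$. The argument for (2) then involves only finite-order Hecke characters twisted by powers of the norm, so this part is admissible for all $\sigma<2$.

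For $H_1$ and $\RN(\rho)\le1$, Lemma \ref{mellin} holds with $\RN(\rho)^2$ in place of the first entry $\RN(\rho)$. So \eqref{sep} gains a factor $Y/C\ll Q^{\sigma/2-1}$, and so does \eqref{Rq}. The resulting exponents are less than $1$ when
\[
\sigma<\min\Big\{\frac{35}{18},\ \frac{49-3\theta}{25},\ \frac{53-4\theta}{27}\Big\}=\frac{35}{18}.
\]
Together with \eqref{R1} and Lemma \ref{red}, this finishes the proof. \qed

\begin{thebibliography}{99}

\bibitem{A+} L. Alpoge, N. Amersi, G. Iyer, O. Lazarev, S. J. Miller and L. Zhang, \emph{Maass waveforms and low-lying zeros}, in: Analytic Number Theory, Springer, 2015, 19--55.

\bibitem{ERH} \emph{An alternative proof of the extended Riemann hypothesis for Dedekind zeta functions}, preprint, arXiv:2612.21460.

\bibitem{BB} V. Blomer and F. Brumley, \emph{On the Ramanujan conjecture over number fields}, Ann. of Math. (2) 174 (2011), 581--605.

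\bibitem{BK} V. Blomer and R. Khan, \emph{Twisted moments of $L$-functions and spectral reciprocity}, arXiv:1706.01245.

\bibitem{BM} V. Blomer and D. Mili\'cevi\'c, \emph{The second moment of twisted modular $L$-functions}, arXiv:1404.7845.

\bibitem{C2} M. \v Cech, L. Devin, D. Fiorilli, S. H. Man and A. S\"odergren, \emph{A Kuznetsov-type formula and applications to low-lying zeros of Maa{\ss} form $L$-functions}, arXiv:2612.41168.

\bibitem{C1} M. \v Cech, L. Devin, D. Fiorilli, K. Matom\"aki and A. S\"odergren, \emph{Low-lying zeros in families of Maass form $L$-functions: an extended density theorem}, arXiv:2505.18712.

\bibitem{DFS} L. Devin, D. Fiorilli and A. S\"odergren, \emph{Extending the unconditional support in an Iwaniec--Luo--Sarnak family}, arXiv:2210.15782.

\bibitem{GM} L. Grimmelt and J. Merikoski, \emph{Twisted correlations of the divisor function via discrete averages of $\mathrm{SL}_2(\mathbb R)$ Poincar\'e series}, preprint, 2024.

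\bibitem{HB} D. R. Heath-Brown, \emph{Prime numbers in short intervals and a generalized Vaughan identity}, Canad. J. Math. 34 (1982), 1365--1377.

\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem{Hu} M. N. Huxley, \emph{The large sieve inequality for algebraic number fields}, Mathematika 15 (1968), 178--187.

\bibitem{ILS} H. Iwaniec, W. Luo and P. Sarnak, \emph{Low lying zeros of families of $L$-functions}, Publ. Math. IH\'ES 91 (2000), 55--131.

\bibitem{KS} N. M. Katz and P. Sarnak, \emph{Zeroes of zeta functions and symmetry}, Bull. Amer. Math. Soc. 36 (1999), 1--26.

\bibitem{KY} E. M. K{\i}ral and M. P. Young, \emph{The fifth moment of modular $L$-functions}, arXiv:1701.07507.

\bibitem{Liu} B. Liu, \emph{On a complete written proof of the Generalized Riemann Hypothesis for Dirichlet $L$-functions}, preprint, arXiv:2611.38136.

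\bibitem{LQ} S.-C. Liu and Z. Qi, \emph{Low-lying zeros of $L$-functions for Maass forms over imaginary quadratic fields}, arXiv:1908.06348.

\bibitem{MV} P. Michel and A. Venkatesh, \emph{The subconvexity problem for $\mathrm{GL}_2$}, Publ. Math. IH\'ES 111 (2010), 171--271.

\end{thebibliography}

\end{document}
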